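# Exact Momentum Distribution of a Many-Component Fermi Gas at Arbitrary Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the momentum distribution of the true ground state of an $N$-component Fermi gas, to first order in $1/N$, in the thermodynamic limit. The dispersion is parabolic and the dimensionless coupling is arbitrary. The interaction may have any integrable non-negative Fourier transform, subject to mild regularity. Contact repulsion in one dimension and Coulomb repulsion in two and three dimensions are also allowed. We prove that the random phase approximation (RPA) is exact at this order, for the energy and for the occupation numbers. In one dimension the answer is the plasmon term found by Setlur plus a particle-hole continuum term. It diverges logarithmically at the Fermi points, however weak the repulsion, with the coefficient required by Luttinger liquid theory.

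---

The description of a Fermi gas by bosonic excitations goes back to Tomonaga [1], Bohm and Pines [2] and Sawada [3]. It reproduces the ring sum of Gell-Mann and Brueckner [4], from which Daniel and Vosko [5] obtained the RPA momentum distribution. In one dimension, Luttinger and Mattis and Lieb [6] solved a model with linear dispersion and found a power law in place of the Fermi jump. Haldane [7] argued that this is universal, and Benfatto, Gallavotti, Procacci and Scoppola [8] proved anomalous scaling for parabolic dispersion at weak coupling. Setlur [9] kept the parabolic dispersion at arbitrary coupling by treating each particle-hole pair as a boson. He obtained a closed formula by dropping the cubic and quartic boson terms, without an error estimate. Later work in that programme added the particle-hole modes and noted logarithmic divergences [10]. Diagrammatic arguments have long indicated that the ring sum dominates at large degeneracy [11].

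Rigorous bosonization is more recent. The RPA energy has been derived at high density in a fixed volume [12,13]. In the thermodynamic limit at high density there is an upper bound [14], and the Gell-Mann–Brueckner formula has been obtained [15]. The corresponding results for the momentum distribution concern trial states, either in a fixed volume [16] or in the dilute gas [17].

In this Letter we obtain the momentum distribution of the ground state itself, in the thermodynamic limit and at any coupling strength. The only small parameter is $1/N$. Our lower bound uses an idea of Christiansen, Hainzl and Nam [13], who completed squares of dressed fermion operators and estimated them through anticommutators in a fixed volume. We give a version whose errors are proportional to the volume, match it with a trial state built from finite blocks, and recover the occupation numbers from the leftover squares.

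Consider fermions $c_{k\sigma}$, $\sigma=1,\dots,N$, on a torus of side $L$ and volume $\Omega=L^d$, with $d\le3$ and $\hbar=1$. Let $B$ be the ball $|k|\le k_F$, containing $|B|$ allowed momenta, and let $\bar\rho_L=|B|/\Omega\to\bar\rho$. The particle number is $\mathcal N=N|B|$. The letters $p$ and $h$ denote momenta outside and inside $B$. Put
$$a_{p\sigma}=c_{p\sigma},\qquad a_{h\sigma}=c^\dagger_{h\sigma},\qquad \hat n_k=\sum_\sigma a^\dagger_{k\sigma}a_{k\sigma},\qquad \Delta_k=\langle\hat n_k\rangle .$$
The mean occupation per component is thus $\Delta_k/N$ outside $B$ and $1-\Delta_k/N$ inside. Measured from the Fermi sea, the kinetic energy is
$$K=\sum_ke_k\hat n_k,\qquad e_k=\frac{|k^2-k_F^2|}{2m}.$$
The sea bosons are $b_{ph}=N^{-1/2}\sum_\sigma c^\dagger_{h\sigma}c_{p\sigma}$. We use only their exact fermionic algebra.

The Hamiltonian is $H=K+U[v]$, where
$$U[v]=\frac1{2N\Omega}\sum_{q\ne0}v_q\,(\rho_q^\dagger\rho_q-\mathcal N),\qquad \rho_q=\sum_{k,\sigma}c^\dagger_{k\sigma}c_{k+q,\sigma}.$$
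We assume
$$v_q=v^0_q+g|q|^{1-d},\qquad g\ge0 .\tag{1}$$
Here $v^0\ge0$ is even, continuous for $q\neq0$, and bounded by an integrable non-increasing function of $|q|$. This includes the Coulomb potential of a quantum wire, which diverges logarithmically at $q=0$. The second term is the contact interaction for $d=1$ and the Coulomb interaction for $d=2,3$.

Write $\int_k=\int d^dk/(2\pi)^d$ and $\int_\nu=\int_{\mathbb R}d\nu/2\pi$, and define
$$\Pi(q,\nu)=\int_{h\in B,\;h+q\notin B}\frac{2(e_h+e_{h+q})}{\nu^2+(e_h+e_{h+q})^2},\qquad \Gamma(q,\nu)=\frac{v_q^2\Pi}{1+v_q\Pi},$$
$$\mathcal E=\frac12\int_q\Big[\int_\nu\log(1+v_q\Pi)-v_q\bar\rho\Big],\qquad 
\Delta(k)=\int_{k'}\int_\nu\Gamma(k-k',\nu)\,\frac{\omega^2-\nu^2}{(\omega^2+\nu^2)^2}.\tag{2}$$
In the last integral, $k'$ lies on the other side of the Fermi surface from $k$, and $\omega=e_k+e_{k'}$.

We have $\int_\nu\Pi\le\bar\rho$, with equality for $|q|\ge2k_F$, and $\Pi\le C/q^2$ for large $q$. Hence $\min(v\Pi,v^2\Pi^2)$ is integrable in $(q,\nu)$. It follows that $\mathcal E$ is finite and $e\Delta\in L^1$.

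**Theorem.** *Assume (1), and let $N\to\infty$ and $L\to\infty$ at arbitrary relative rates. Then the ground-state energy satisfies*
$$E_{\rm gs}/\Omega\to\mathcal E .$$
*Let $\Psi$ be any normalized states with $\langle H\rangle\le E_{\rm gs}+o(\Omega)$. Let $G_\Psi$ be the step function equal to $e_k\Delta_k$ on the momentum cell centred at $k$. Then*
$$\int_k\big|G_\Psi(k)-e_k\Delta(k)\big|\to0 .\tag{3}$$

Since the rates are arbitrary, the thermodynamic limit may be taken first.

In one dimension the answer is explicit. Put
$$\omega_\pm=\frac{|q|}{m}\Big|k_F\pm\frac{|q|}2\Big|,\qquad \lambda=\frac{2\pi|q|}{mv_q},\qquad \omega_R^2=\frac{\omega_+^2-\omega_-^2e^{-\lambda}}{1-e^{-\lambda}} .$$
Then $v_q\Pi=\lambda^{-1}\log[(\nu^2+\omega_+^2)/(\nu^2+\omega_-^2)]$. As a function of $-\nu^2$, $\Gamma$ has a cut on $[\omega_-^2,\omega_+^2]$, has one pole at $\omega_R^2$, and vanishes at infinity. Cauchy's formula gives $\Gamma=\int d\mu_q(s)\,2s/(\nu^2+s^2)$ with $\mu_q\ge0$. The frequency integral in (2) then gives $\int d\mu_q(s)(s+\omega)^{-2}$. Evaluating the residue and the discontinuity, with $q=k-k'$, we find
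$$\Delta(k)=\int\frac{dk'}{2\pi}\Bigg[\frac{\pi k_Fq^4}{m^3\omega_R(\cosh\lambda-1)(\omega_R+\omega)^2}
+\frac{2\pi|q|}{m}\int_{\omega_-}^{\omega_+}\frac{(s+\omega)^{-2}\,ds}{\big(\lambda+\log\frac{\omega_+^2-s^2}{s^2-\omega_-^2}\big)^2+\pi^2}\Bigg].\tag{4}$$
The first term is exactly the correction to the Fermi step found in [9]. The second is missing there. At fixed $q$ and weak coupling the first term is exponentially small, so the second contains all of second-order perturbation theory.

We now prove the theorem. Constants never depend on $N$ or $L$, and $o(1)$ refers to the joint limit.

The first step removes the short-distance singularity. For large $\Lambda$ set
$$w_q=g\,[1-\phi(q/\Lambda)]\quad(d=1),\qquad w_q=g\,(q^2+\Lambda^2)^{(1-d)/2}\quad(d=2,3).$$
Here $\phi$ is smooth, even and compactly supported, with $0\le\phi\le1$ and $\phi=1$ on $[-1,1]$. Then $v-w$ has the properties assumed of $v^0$, and $v-w\to v$ pointwise as $\Lambda\to\infty$.

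**Lemma 1.** *There are numbers $\varepsilon_\Lambda\to0$ such that $U[w]\ge-\varepsilon_\Lambda(K+\Omega)$ for all $N$ and all sufficiently large $L$.*

*Proof.* Let $k_0=\Lambda^{1/3}$ for $d=1$ and $k_0=2k_F$ otherwise. Split the field as $\psi=\psi^<+\psi^>$ at $|k|=k_0$. Let $n_0\Omega$ be the number of low momenta, so that $\|\psi_\sigma^<(x)\|^2=n_0\le Ck_0^d$. Put $t=\sum_{|k|>k_0}k^2\Delta_k\le C\langle K\rangle$. The constants in this proof do not depend on $\Lambda$.

Let $\beta_q$ be the part of $\rho_q$ with $|k|\le k_0<|k+q|$, and put $B_q=\|\beta_q\Psi\|^2/N\Omega$. The $\beta_q$ are the Fourier components of $\sum_\sigma\psi^{<\dagger}_\sigma\psi^>_\sigma$. Apply Cauchy–Schwarz in $\sigma$ to this operator and to its gradient. Parseval's identity gives
$$\sum_q(k_0^2+q^2)B_q\le5n_0t .\tag{5}$$

Write $\psi_\tau(y)\psi_\sigma(x)\Psi=\Phi_0+\Phi_1+\Phi_2$, where the index counts high fields. Let $\check w$ be the periodic potential with Fourier coefficients $w_q$, and put $d\mu=(2N)^{-1}\sum_{\sigma\tau}\check w(x-y)\,dx\,dy$. Then
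$$\langle U[w]\rangle=\int\|\Phi_0+\Phi_1+\Phi_2\|^2d\mu-\frac{w_0\,\mathcal N(\mathcal N-1)}{2N\Omega}.$$
We estimate three groups of terms.

First take $\|\Phi_0\|^2+2\,{\rm Re}\langle\Phi_0,\Phi_1\rangle$ together with the constant. Only $|q|\le2k_0$ occurs. Let $\rho_q^<$ be the part of $\rho_q$ with both momenta low. Each $q\ne0$ contributes $w_q/2N\Omega$ times a quantity bounded below by
$$\|\rho^<_q\Psi\|^2+4\,{\rm Re}\langle\rho^<_q\Psi,\beta_q\Psi\rangle-\mathcal N\ \ge\ -4\|\beta_q\Psi\|^2-\mathcal N .$$
The $q=0$ term cancels the constant up to an error of at most $w_0\bar\rho_Lt/k_0^2$. This group is therefore at least
$$-2\sum_qw_qB_q-\frac{\bar\rho_L}2\sum_{|q|\le2k_0}w_q-\frac{w_0\bar\rho_Lt}{k_0^2}.$$

Next, $2\,{\rm Re}\int\langle\Phi_2,\Phi_0\rangle d\mu=(N\Omega)^{-1}\sum_qw_q\,{\rm Re}\langle\beta_q^\dagger\beta_{-q}^\dagger\rangle$. Since $[\beta_q,\beta_q^\dagger]\le Nn_0\Omega$, (5) shows that this is at least
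$$-\sum_qw_q\big(B_q+\sqrt{n_0B_q}\big)\ \ge\ -5n_0t\,\sup_q\frac{w_q}{k_0^2+q^2}-n_0\Big(5t\sum_q\frac{w_q^2}{k_0^2+q^2}\Big)^{1/2}.$$

Both groups are bounded below by $-\varepsilon_\Lambda(t+\Omega)$ with $\varepsilon_\Lambda\to0$. For $d=2,3$ this follows by dominated convergence. For $d=1$, $w_q$ vanishes when $|q|\le\Lambda$, and the largest error is $C\Lambda^{-1/6}(t+\Omega)$.

There remains $\int\|\Phi_1+\Phi_2\|^2d\mu$. For $d=2,3$ it is non-negative, because $\check w$ is a periodized Yukawa potential. For $d=1$, $\check w$ has bounded total variation. Decompose $\psi=\sum_{j\ge0}\psi^j$, with $\psi^0=\psi^<$ and with $\psi^j$ supported on $2^{j-1}k_0<|k|\le2^jk_0$. For $j\le l$ and $l\ge1$, the bound $\|\psi^j_\tau(y)\|^2\le C2^jk_0$ gives
$$\int\|\psi^j_\tau(y)\psi^l_\sigma(x)\Psi\|^2\,d|\mu|\le C\,2^{j-2l}\,t/k_0 .$$
The case $j>l$ follows by anticommutation. The square roots of these bounds are summable, so the remaining term is at least $-Ct/k_0$. ∎

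The Fermi sea has $\langle H\rangle\le0$. Also,
$$U[v-w]=\frac1{2N\Omega}\sum_{q\ne0}(v-w)_q\,\rho_q^\dagger\rho_q-\frac{\bar\rho_L}2\sum_{q\neq0}(v-w)_q .\tag{6}$$
By Lemma 1, the states in the theorem therefore eventually obey
$$\langle K\rangle\le C_0\Omega,\qquad \frac1{N\Omega}\sum_{q\neq0}(v-w)_q\|\rho_q\Psi\|^2\le C_\Lambda\Omega .\tag{7}$$
The constant $C_0$ is obtained from one fixed value of $\Lambda$ and does not depend on any later choice.

We next introduce smooth cutoffs, on which constants $C$ may depend from now on. Let $0\le\chi\le1$ be smooth and even, with compact support disjoint from the Fermi surface. Let $u\ge0$ be smooth and even, with compact support in $q\ne0$ and $u^2\le v-w$. We also allow $e$ to be replaced by $e+f$. Here $f$ is real, smooth and even, has compact support off the Fermi surface, and satisfies $|f|\le e/2$.

For each $q$, consider the pairs $(p,h)=(h+q,h)$ with $\chi_h\chi_p\neq0$. On this finite index set define
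$$\omega={\rm diag}(\omega_h),\qquad \omega_h=e_h+e_p,\qquad z_h=\Big(\frac{2\omega_h}\Omega\Big)^{1/2}u_q\chi_h\chi_p,\qquad E=(\omega^2+zz^T)^{1/2}.$$
Put $r=(\nu^2+\omega^2)^{-1}z$ and $\tilde\Pi=z^Tr$. Thus $\tilde\Pi$ is a Riemann sum for $u^2\Pi$ with the extra weight $\chi_h^2\chi_p^2$. The identity $E^{-1}=2\int_\nu(\nu^2+E^2)^{-1}$ and the rank-one resolvent formula give
$$E^{-1}=\omega^{-1}-2\int_\nu\frac{rr^T}{1+\tilde\Pi},\qquad E^{-1}z=2\int_\nu\frac r{1+\tilde\Pi},\qquad E-\omega=2\int_\nu\frac{\nu^2rr^T}{1+\tilde\Pi}.\tag{8}$$
An integration by parts gives ${\rm tr}(E-\omega)=\int_\nu\log(1+\tilde\Pi)$.

Now define the operators
$$A_q=\frac{u_q\rho_q}{\sqrt{N\Omega}},\qquad x_{ph}=b_{ph}+b^\dagger_{-p,-h},\qquad \xi_h=\Big(\frac{\omega_h}2\Big)^{1/2}x_{ph},$$
$$\zeta=E^{-1}(\omega\xi+zA_q),\qquad Y_{ph}=(2\omega_h)^{-1/2}(\zeta_h-\xi_h).$$
Set $Y_{ph}=0$ for all other pairs. Then $Y_{ph}^\dagger=Y_{-p,-h}$. The density $A_q$ is kept whole, including its particle-particle and hole-hole parts. Finally, let
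$$T_{p\sigma}=N^{-1/2}\sum_hc_{h\sigma}Y_{ph},\qquad T_{h\sigma}=-N^{-1/2}\sum_pc^\dagger_{p\sigma}Y_{ph},$$
$$F_k=\sum\|Y_{ph}\Psi\|^2,\qquad R_k=\sum_\sigma\Big(\|(a_{k\sigma}+T_{k\sigma})\Psi\|^2+\|T^\dagger_{k\sigma}\Psi\|^2\Big).$$
The sum defining $F_k$ runs over the pairs that contain $k$.

**Lemma 2.** *For states obeying (7), uniformly in $k$,*
$$\sum_\sigma\langle\{T^\dagger_{k\sigma},T_{k\sigma}\}\rangle=F_k+O(N^{-1/2}).\tag{9}$$
*Moreover,*
$$\sum_ke_k\Delta_k+\frac12\sum_q\|A_q\Psi\|^2\ \ge\ \frac12\sum_q\int_\nu\log(1+\tilde\Pi)+\sum_ke_kR_k-C\Omega N^{-1/2}.\tag{10}$$

*Proof.* By (8),
$$Y_{ph}=\Omega^{-1/2}y_0(p,h)A_q+\Omega^{-1}\sum_{h'}y_1(p,h,h')\,x_{h'+q,h'} .\tag{11}$$
The functions $y_0,y_1$ are real and smooth, with derivatives bounded uniformly in $L$. They contain a factor $\chi$ for each of their particle and hole momenta. Expanding them in plane waves gives
$$Y_{ph}=\int d\tau(\alpha)\,f_\alpha(p)\,g_\alpha(h)\,\hat X_\alpha(p-h),\qquad \hat X_\alpha(q)=\Omega^{-1}\!\int e^{-iqx}X_\alpha(x)\,dx .\tag{12}$$
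The measure $|\tau|$ has bounded mass and first moment. The functions $f_\alpha$ and $g_\alpha$ are plane waves times fixed bump functions, supported outside and inside the Fermi surface respectively.

Write $\psi_\sigma(f,x)=\Omega^{-1/2}\sum_kf(k)e^{ikx}c_{k\sigma}$. Each $X_\alpha(x)$ is one of
$$\Omega^{-1/2}\sum_qe^{iqx}A_q,\qquad N^{-1/2}\sum_\sigma\psi^\dagger_\sigma(g',x)\psi_\sigma(f',x),\qquad\text{or the adjoint of the latter},$$
with $f',g'$ of the same kind as $f_\alpha,g_\alpha$.

All these operators are built from translates of fixed, rapidly decaying functions. The anticommutation relations therefore give the following bounds, uniformly in $\alpha$.

- The norm of $[X(x),X'(x')]$ has integral at most $C$ over $x-x'$.
- The commutator of $X(x)$ with a smeared field at $x'$ has norm at most $CN^{-1/2}$. The integral of this norm over $x-x'$ is also at most $CN^{-1/2}$.

Let $a_\sigma(x)$ stand for either $\psi_\sigma(f_\alpha,x)$ or $\psi^\dagger_\sigma(g_\alpha,x)$. Both annihilate excitations. By (7),
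$$\Omega^{-1}\sum_\sigma\int\|a_\sigma(x)\Psi\|^2dx\le C,\qquad \Omega^{-1}\int\|X(x)\Psi\|^2dx\le C .\tag{13}$$
For the second kind of $X$, the last bound follows from the first by Cauchy–Schwarz in $\sigma$. For its adjoint, use also $\|[X,X^\dagger]\|\le C$.

By (12), $T_{k\sigma}$ is a superposition of operators $(N\Omega)^{-1/2}\int e^{\mp ikx}a^\dagger_\sigma(x)X(x)\,dx$. With primes denoting a second position and a second value of $\alpha$, we have the identity
$$\{X^\dagger a,\,a'^\dagger X'\}=X^\dagger\{a,a'^\dagger\}X'+a'^\dagger[X',X^\dagger]a-X^\dagger a'^\dagger[a,X']+[X^\dagger,a'^\dagger][a,X']-[X^\dagger,a'^\dagger]aX' .$$
The first term produces $F_k$. To the other four, apply $(N\Omega)^{-1}\sum_\sigma\iint dx\,dx'$, the commutator bounds and (13). Their expectations are $O(N^{-1})$, $O(N^{-1/2})$, $O(N^{-1})$ and $O(N^{-1/2})$, respectively. This proves (9).

Now expand the square in $R_k$, multiply by $e_k$ and sum. Since $T_{k\sigma}=0$ outside ${\rm supp}\,\chi$, (9) gives
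$$\sum_ke_k\Delta_k=\sum_ke_kR_k-\sum_{q,h}\omega_h\langle b^\dagger Y+Y^\dagger b+Y^\dagger Y\rangle+O(\Omega N^{-1/2}),\tag{14}$$
where $b$ and $Y$ carry the index $(h+q,h)$. Write $b^\dagger Y=Yb^\dagger-[Y,b^\dagger]$, and reverse the momenta in the sum over $Yb^\dagger$. The middle sum in (14) becomes
$$\frac12\sum_{q,h}\big(\|\zeta_h\Psi\|^2-\|\xi_h\Psi\|^2\big)-\sum_{q,h}\omega_h\,{\rm Re}\langle[Y,b^\dagger]\rangle .$$

The rectangular matrix $E^{-1}(\omega\ \ z)$ is a contraction, because $\omega^2+zz^T=E^2$. Hence, for each $q$,
$$\sum_h\|\zeta_h\Psi\|^2\le\sum_h\|\xi_h\Psi\|^2+\|A_q\Psi\|^2 .$$

At equal $q$, the commutators that we need are exactly
$$[x_{p'h'},b^\dagger_{ph}]=\delta_{hh'}\Big(1-\frac{\hat n_p+\hat n_h}N\Big),\qquad [A_q,b^\dagger_{ph}]=\frac{u_q}{\sqrt\Omega}\Big(1-\frac{\hat n_p+\hat n_h}N\Big).\tag{15}$$
By (7) and (11), the terms containing $\hat n$ contribute $O(\Omega/N)$ in total. For each $q$, the constant terms of $\sum_h\omega_h[Y,b^\dagger]$ give
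$$\tfrac12{\rm tr}(E^{-1}\omega^2-\omega)+\tfrac12\,z^0\cdot E^{-1}z,\qquad z^0_h=(2\omega_h/\Omega)^{1/2}u_q\ge z_h .$$
The entries of $E^{-1}z$ are non-negative by (8). Replacing $z^0$ by $z$ therefore lowers this expression, and turns it into $\frac12{\rm tr}(E-\omega)$. Inserting these bounds in (14) proves (10). ∎

Combine (6), (7), (10) and Lemma 1. For fixed cutoffs, the Riemann sums converge as $L\to\infty$. Then let $\chi\to1$ and $u^2\to v-w$, and finally let $\Lambda\to\infty$, using dominated convergence. For every $\delta>0$ we obtain cutoffs such that
$$\Omega^{-1}\Big(\sum_ke_k\Delta_k+\langle U[v]\rangle\Big)\ \ge\ \mathcal E[e]-\delta+\Omega^{-1}\sum_ke_kR_k-o(1).\tag{16}$$
Here $\mathcal E[e]$ is the energy in (2), computed with the possibly modified function $e$.

The matching upper bound uses the unmodified $e$.

**Lemma 3.** $\limsup E_{\rm gs}/\Omega\le\mathcal E$.

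*Proof.* Fix $\chi$ and $u$. Partition the momentum lattice, symmetrically under $k\to-k$, into cubes with $J$ points per side. Take $J$ to be an odd multiple of a large odd integer $\ell$, with $2\pi J/L$ between two small fixed positive numbers. Call a cube *active* if it meets ${\rm supp}\,\chi$. We choose the cubes small enough that the active ones stay away from the Fermi surface.

We work in the $\ell^2$ space of pairs $(p,h)$ with both momenta in active cubes. Let $\mathbf 1_q$ be the indicator of $p-h=q$, and let $V=\Omega^{-1}\sum_qv_q|\mathbf 1_q\rangle\langle\mathbf 1_q|$. On this space $\omega$ is bounded, and so is $v_{p-h}$. Hence $\|V\|_{\rm HS}^2\le C\Omega$. For $S\ge0$ and $M=1+S$, define
$$\mathcal F(S)=\tfrac14{\rm tr}\,\omega(M+M^{-1}-2)+\tfrac12{\rm tr}\,V(M^{-1}-1).$$

*The bosonic energy.* Choose $S=\bigoplus_q\omega^{-1/2}(E-\omega)\omega^{-1/2}$. By (8), $S\ge0$. Its entries have the form $\Omega^{-1}\delta_{p-h,p'-h'}\,s(p,h,h')$, with $s$ smooth uniformly in $L$. In particular, $\|S\|_{\rm HS}^2\le C\Omega$.

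We have $M\omega M=\omega+2\tilde V$, where $2\tilde V=\bigoplus_q\omega^{-1/2}zz^T\omega^{-1/2}$. The entries of $V-\tilde V$ are non-negative. So are those of $1-M^{-1}$, by (8). Replacing $V$ by $\tilde V$ therefore increases $\mathcal F$, and
$$\mathcal F(S)\le\frac12\sum_q{\rm tr}(E-\omega)-\frac12{\rm tr}\,\tilde V=\frac12\sum_q\int_\nu\big[\log(1+\tilde\Pi)-\tilde\Pi\big].\tag{17}$$

*Localization.* In each active cube $Q$, use the orthonormal orbitals
$$J^{-d/2}\,1_Q(k)\,e^{-ikx_n},\qquad x_n=nL/J,\qquad n\in(\mathbb Z/J\mathbb Z)^d .$$
Group the sites $n$ into blocks of side $\ell$. Let $P_m$ project on the pairs whose two orbitals both lie in block $m$, and put $S'=\sum_mP_mSP_m\ge0$. We claim that
$$\|S-S'\|^2_{\rm HS}\le C\Omega\,\ell^{-1/2}.\tag{18}$$

Label the entries of $S$ by the sites $n_1,\dots,n_4$ belonging to $p,h,p',h'$. Let $(i,j)$ be $(1,2)$, $(1,3)$ or $(3,4)$, and let $y$ be a small lattice momentum. Multiplying the entries by $e^{iy(x_{n_i}-x_{n_j})}$ shifts two momenta by the same amount, cyclically within their cubes.

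If neither momentum wraps around its cube, the constraint $p-h=p'-h'$ is preserved and the entry changes by $O(|y|/\Omega)$. Only $O(|y|\Omega^3)$ nonzero entries involve wrapping. Therefore
$$\sum|S_{n_1n_2n_3n_4}|^2\,\big|e^{iy(x_{n_i}-x_{n_j})}-1\big|^2\le C|y|\Omega ,$$
where the cube labels are summed as well.

Average this over $y$ along a coordinate axis, with $0\le|y|\le2\pi\ell^{-1/2}$. The average of the last factor is at least $1$ when the periodic distance along that axis exceeds $\ell^{1/2}$. So the entries with some separation larger than $C\ell^{1/2}$ have total squared weight at most $C\Omega\ell^{-1/2}$. By translation invariance, only a fraction $C\ell^{-1/2}$ of the remaining weight crosses a block boundary. This proves (18).

Put $M'=1+S'$. We have $M+M^{-1}-2=S(1-M^{-1})$ and $\|M^{-1}-M'^{-1}\|_{\rm HS}\le\|S-S'\|_{\rm HS}$. Hence
$$|\mathcal F(S')-\mathcal F(S)|\le C\Omega\,\ell^{-1/4}.\tag{19}$$

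*The fermion state.* Complex conjugation in position space commutes with $S$, $\omega$, $V$ and $P_m$. We may therefore choose real orbitals in each block. Denote the resulting finitely many pair operators by $b_i$, and put $x_i=b_i+b_i^\dagger$.

Let $M_m$ be the restriction of $M'$ to block $m$. For true bosons, the Gaussian wave function $\exp(-x\cdot M_mx/4)$ has
$$\langle x_ix_j\rangle=(M_m^{-1})_{ij},\qquad \langle b^\dagger_ib_j\rangle=\tfrac14(M_m+M_m^{-1}-2)_{ij}.$$
Truncate it to an even polynomial in the $b_i^\dagger$, chosen so that these expectations change by at most $\theta$. The degree can be taken independent of $L$, since the $M_m$ lie in a compact set of matrices of fixed size.

Insert the fermionic pair operators into this polynomial. Apply its translates, one in each block, to the Fermi sea, and normalize. The resulting state $\Phi$ has $N|B|$ particles and is a product of number-conserving $SU(N)$ singlets.

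Each block contains a bounded number of excitations, so $[b_i,b_j^\dagger]=\delta_{ij}+O(1/N)$ on the vectors involved. All moments within a block therefore agree with the bosonic ones up to $O(1/N)$. The compression of $K$ to a block acts on polynomials in the $b_i^\dagger$ as the boson operator with one-particle energy $P_m\omega P_m$. Consequently
$$\langle K\rangle_\Phi=\tfrac14{\rm tr}\,\omega(M'+M'^{-1}-2)+\Omega\,O(\theta+N^{-1}).$$

Let $\gamma$ be the one-body density matrix per component, and let $P$ be the Fermi projection. Then $\gamma-P$ is block diagonal and is $O(1/N)$ in each block. Write $o_q$ for the one-particle operator underlying $\rho_q$. For a product of even states, the connected four-fermion function vanishes unless all four orbitals lie in one block. Thus
$$\|\rho_q\Phi\|^2=N^2|{\rm tr}\,o_q\gamma|^2+N\,{\rm tr}\,o_q^\dagger(1-\gamma)o_q\gamma+\sum_m\kappa_m ,$$
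where $\kappa_m$ is the connected contribution of block $m$.

The compression of $\rho_q$ to a block equals $\sqrt N\sum_i(P_m\mathbf 1_q)_i\,x_i$, plus a constant, plus an operator of order one on these states. Subtracting the quasi-free part from its variance gives
$$\kappa_m/N=\langle P_m\mathbf 1_q,(M_m^{-1}-1)P_m\mathbf 1_q\rangle+O(\theta+N^{-1/2}).$$
Let $I_q$ be the number of all particle-hole pairs of momentum $q$. For $q\neq0$ we obtain, uniformly in $q$,
$$\frac{\|\rho_q\Phi\|^2}{N}=I_q+\langle\mathbf 1_q,(M'^{-1}-1)\mathbf 1_q\rangle+N|{\rm tr}\,o_q(\gamma-P)|^2+\Omega\,O(\theta+N^{-1/2}).\tag{20}$$

All occupied momenta in $\Phi$ lie in a fixed ball. Hence $\langle\rho_q^\dagger\rho_q-\mathcal N\rangle_\Phi=0$ outside a fixed range of $q$, and the errors in (20) can be summed against $v_q/\Omega$.

The third term in (20) vanishes unless $q$ lies in the reciprocal lattice of the blocks. Only boundedly many such $q\neq0$ are in range, and they stay away from $0$. For these $q$ the term is $O(\Omega^2/N)$, so its contribution to the energy is $O(\Omega/N)$. Altogether,
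$$\langle H\rangle_\Phi=\frac1{2\Omega}\sum_{q\neq0}v_q(I_q-|B|)+\mathcal F(S')+\Omega\,O(\theta+N^{-1/2}).$$

Now use (17) and (19). Take $N,L\to\infty$, then $\theta\to0$, then $\ell\to\infty$, and finally $\chi\to1$ and $u^2\to v$. The first term, divided by $\Omega$, tends to $\frac12\int_qv_q(\int_\nu\Pi-\bar\rho)$. The bound (17), divided by $\Omega$, tends to $\frac12\int_q\int_\nu[\log(1+v\Pi)-v\Pi]$. Their sum is $\mathcal E$. ∎

*Proof of the theorem.* Equation (16) and Lemma 3 give $E_{\rm gs}/\Omega\to\mathcal E$, and hence $\langle H\rangle/\Omega\to\mathcal E$.

We first identify the weak limit of $\Delta_k$. Let $f$ be real, smooth and even, with compact support off the Fermi surface. Apply (16) with $e+tf$ for small $t$, discard the $R_k$, and subtract $\langle H\rangle/\Omega$. This gives
$$\liminf\ \frac t\Omega\sum_kf_k\Delta_k\ \ge\ \mathcal E[e+tf]-\mathcal E[e].$$
Since $|\partial_t\Pi|\le C\Pi$ and $\Gamma\Pi$ is integrable, we may differentiate under the integral. The derivative of the right side at $t=0$ is $-\frac12\int_q\int_\nu\Gamma\,\partial_t\Pi=\int_kf\Delta$. Using both signs of $t$ yields
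$$\Omega^{-1}\sum_kf_k\Delta_k\to\int_kf\Delta .\tag{21}$$

To obtain strong convergence, fix $\delta>0$ and the cutoffs in (16) for the unmodified $e$. Eventually $\sum_ke_kR_k\le2\delta\Omega$. The triangle inequality and (9) give
$$\big|\sqrt{\Delta_k}-\sqrt{F_k}\big|\le2\sqrt{R_k}+CN^{-1/4}\,1_{{\rm supp}\chi}(k).$$
Together with (7), this implies
$$\Omega^{-1}\sum_ke_k|\Delta_k-F_k|\le C_1\sqrt\delta+o(1)\tag{22}$$
for $\delta\le1$, where $C_1$ depends only on $C_0$.

The functions $F_k$ are uniformly bounded and uniformly Lipschitz. To see this, insert (12) into the definition of $F_k$ and sum over $q$ in place of the partner momentum. The dependence on $k$ is then entirely in the smooth factors $f_\alpha,g_\alpha$, while $\sum_q\|\hat X_\alpha(q)\Psi\|^2\le C$ by (13).

They are also asymptotically even. Indeed, $F_{-k}-F_k=\sum\langle[Y_{ph},Y^\dagger_{ph}]\rangle$, summed over the pairs containing $k$. By (15), the constant terms cancel in $[x,x^\dagger]$ and in $[A,x^\dagger]$, and $[A,A^\dagger]=0$. Equations (7) and (11) then give $F_{-k}-F_k=O(1/N)$.

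Thus every subsequence has a further subsequence along which $F_k$ converges uniformly to an even continuous function $F$, with compact support off the Fermi surface. Equations (21) and (22) give
$$\Big|\int_kf\,(F-\Delta)\Big|\le C_1\sqrt\delta\,\sup|f/e|$$
for all even test functions $f$. Since $F-\Delta$ is even, it follows that $\int_ke|F-\Delta|\le C_1\sqrt\delta$. Using (22) once more, the upper limit of the integral in (3) is at most $2C_1\sqrt\delta$. As $\delta$ is arbitrary, (3) follows. ∎

It remains to compare (4) with what is known about the Fermi points. Let $d=1$, and suppose that $v_q\to v_0>0$ as $q\to0$. Put $v_F=k_F/m$ and $K_c=(1+v_0/\pi v_F)^{-1/2}$. Then, as $k\to k_F$ from either side,
$$\Delta(k)=\frac14\Big(K_c+\frac1{K_c}-2+o(1)\Big)\log\frac1{|k-k_F|}.\tag{23}$$

To prove this, split the integral over $k'$ into three regions.

1. The bound $\Gamma(q,0)\le v_q$ gives $\int d\mu_q(s)/s\le v_q/2$. So the momenta $k'$ away from $\pm k_F$ contribute $O(1)$.

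2. For $k'$ near $-k_F$, the same bound controls frequencies $s$ bounded away from zero, including the pole. At small $s$, the continuum density in (4) is at most $C/\log^2s$, and $\int dk'\,(s+\omega)^{-2}\le C/s$. This region also contributes $O(1)$.

3. For $k'$ near $k_F$, we have $|q|\ge|k-k_F|$ and $\omega\sim v_F|q|$. The continuum has mass $O(|q|^3)$ and contributes $O(1)$. The pole has $\omega_R\sim c|q|$, where $c=v_F/K_c$, and its weight is asymptotic to $v_0^2v_F|q|/2\pi c$. The coefficient of $dq/|q|$ is therefore
$$\frac{v_0^2v_F}{4\pi^2c\,(c+v_F)^2}=\frac{(c-v_F)^2}{4cv_F}.$$

This proves (23).

An $N$-component Luttinger liquid is expected to have $n(k)\approx\frac12-\frac12\,{\rm sgn}(k-k_F)\,|k-k_F|^\alpha$, with $\alpha=(K_c+K_c^{-1}-2)/2N$. Its term of order $1/N$ is precisely (23). The divergence comes from the plasmon term and occurs for every $v_0>0$. The formula of [9] therefore gives no support to the conclusion drawn there that the jump survives weak repulsion. It agrees instead with the picture of [6–8].

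In contrast to the Luttinger model, the present solution keeps the band curvature and all momentum transfers, including $2k_F$. In contrast to the Calogero–Sutherland and supersymmetric $t$–$J$ models, it needs no special potential. It covers the $SU(N)$ contact gas and, in two and three dimensions, the many-flavour electron gas at any dimensionless coupling. Its limitation is the need to take $N\to\infty$. The convergence in (3) is in a weighted $L^1$ norm, and we have not proved a rate. In particular, the theorem does not decide whether a jump exists at a fixed finite $N$.
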